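\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{rigtheo}[theo]{Rigidity Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\def\ZZ{\mathbb Z}
\def\RR{\mathbb R}

\begin{document}

\title{Rigidity for Morse and Novikov complexes by translation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the rigidity theorem of Cornea and Ranicki: the
Morse or Novikov complex of a function is a retract of the complex of any
sufficiently $C^0$-close function. The mapping cone of the comparison map
is the Morse complex of a function on $N\times\RR$, and the retraction is
obtained by translating its sublevel sets along $\RR$. No map in the
opposite direction and no two-parameter family of flows is constructed.
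The same algebra deduces rigidity of the Floer complex from the
functoriality of filtered Floer homology.
\end{abstract}
\maketitle

\tableofcontents

\section*{Introduction.}

The Morse complex of a generic pair $(f,\alpha)$, formed by a function and
a Riemannian metric, contains more information than its homology. Cornea
and Ranicki \cite{CR} showed that none of it is lost under a small $C^0$
perturbation. If $f'$ is close to $f$, and $\alpha'$ is any metric generic
for $f'$, then there are chain maps
$i:C(f,\alpha)\to C(f',\alpha')$ and $j:C(f',\alpha')\to C(f,\alpha)$ with
$j\circ i=1$. This is their rigidity theorem. It holds for the Morse complex
over a group ring, for the Novikov complex of a circle-valued function, and
for the Floer complex of a hamiltonian on a symplectically aspherical
manifold. For the first two, the case $f=f'$ goes back to Latour \cite{Lat}.
We reprove the theorem in all three cases, with constants at least as good
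as the original ones. The gluing formulas of \cite{CR} are separate results
and are not treated here.

\medskip

The proof in \cite{CR} constructs a second comparison map, going backwards.
It then uses a function on $N\times[0,1]^2$, or a homotopy of homotopies, to
compare the composite with the map of a trivial cobordism, and it estimates
the resulting chain homotopy. The later arguments of this kind known to us
also rest on a chain homotopy with a bound on its filtration shift; see
\cite[\S2.7]{BCS} and, for the general framework, \cite{UZ}.

\medskip

Our proof uses only the cobordism which defines $i$. We extend it to a
function $F$ on $N\times\RR$ whose Morse complex is the mapping cone of $i$.
Translation in the positive direction never raises $F$ by more than a small
number $\epsilon$, and eventually lowers it as much as we please. Hence
shifting a window of levels up by $\epsilon$ induces zero in cohomology. In
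a narrow window the differential of $C(f,\alpha)$ vanishes, and there this
statement says that the coefficient of a given critical point factors
through $i$. A triangular matrix finishes the proof. The one theorem of
Morse theory needed for the retraction is that the Morse complex computes
the singular homology and cohomology of pairs of sublevel sets.

\medskip

Several ingredients are borrowed. Viewing a comparison map through a Morse
function on a product is an idea found in Po\'zniak \cite{Po}, in \cite{CR}
and in Sch\"utz \cite{Sch}. The vanishing statement is a bound on boundary
depth in the sense of Usher \cite{U}. Its closest relative is the argument
by which Biran, Cornea and Shelukhin \cite{BCS} bound the boundary depth of
a cone by displacing a Lagrangian from a cobordism. The comparison of
narrow windows is familiar from Chekanov \cite{Ch} and from the stability of
persistence diagrams \cite{CEH}. What we add is that the cohomological
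vanishing alone splits the chain map, even over a group ring.

\medskip

The function $F$ is constructed in \S\ref{basic}, and the Morse case is
proved in \S\ref{rigid}. The Floer and Novikov cases follow in
\S\ref{floer} and \S\ref{novikov}. In the Floer case the saving is smaller
than in the other two (see Remark \ref{rem:floer}).

\section{Translation of Morse cobordisms}

\subsection{Basic constructions}\label{basic}

\subsubsection{Definitions.}
Let $N$ be a closed manifold with a regular cover of group $\pi$, and put
$A=\ZZ[\pi]$. A {\it Morse-Smale function} $(h,\gamma)$ is a Morse function
with a metric for which the stable and unstable manifolds of $-\nabla h$
are transverse. Its Morse complex $C(N,h,\gamma)$ is the free $A$-module on
chosen lifts of the critical points, with the differential which counts
flow lines in the cover. The {\it level} $\ell(p)$ of a generator $p$ is its
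critical value.

\begin{defi}[\cite{CR}]
A {\it simple cobordism} from $(h_1,\gamma_1)$ to $(h_0,\gamma_0)$ is a
Morse-Smale function $(H,\Gamma)$ on $N\times[0,1]$ with no interior
critical points and with gradient tangent to the boundary, such that for
$k=0,1$ it restricts to $(h_k,\gamma_k)$ on $N\times\{k\}$ and
${\rm ind}_H(p,k)={\rm ind}_{h_k}(p)+k$ at each critical point $p$ of $h_k$.
\end{defi}

Write $H_t=H(\cdot,t)$, $C=C(N,h_1,\gamma_1)$ and $D=C(N,h_0,\gamma_0)$. By
the index condition, the stable manifolds of the critical points in
$N\times\{1\}$ lie in $N\times\{1\}$, and the unstable manifolds of those in
$N\times\{0\}$ lie in $N\times\{0\}$. With suitable orientations the Morse
complex of $H$ therefore has the form
\begin{equation}\label{eq:cone}
E_k~=~D_k\oplus C_{k-1}~,\qquad d_E(y,x)~=~(d_Dy+ix,\,-d_Cx)~.
\end{equation}
This defines the {\it comparison map} $i=i(H):C\to D$. It is a chain map
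which does not raise levels, and $E$ is its mapping cone.

If $h_1>h_0$ there is a simple cobordism with $h_0\leq H_t\leq h_1$, namely
\begin{equation}\label{eq:cubic}
H_t~=~h_0+(3t^2-2t^3)(h_1-h_0)~,
\end{equation}
with a metric equal to $\gamma_k+dt^2$ near $N\times\{k\}$ and generic in
between.

\subsubsection{Extension to $N\times\RR$.}
We prolong $H$ so that it decreases in $t$ at both ends, as the cubic
(\ref{eq:cubic}) does.

\begin{lem}\label{lem:ext}
Let $(H,\Gamma)$ be a simple cobordism with $H_t-H_{t'}<\epsilon$ for all
$t,t'$. It extends to a Morse-Smale function $(F,\Gamma)$ on $X=N\times\RR$
such that
\begin{itemize}
\item[(i)] $F$ and $H$ have the same critical points and the same flow lines
between them;
\item[(ii)] $F(x,t+s)\leq F(x,t)+\epsilon$ for all $s\geq0$;
\item[(iii)] for $|t|$ large, $\Gamma$ is a product metric and
$\partial_tF=-1$.
\end{itemize}
\end{lem}

\begin{proof}
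Extend $H$ smoothly to $N\times[-\eta,1+\eta]$. For small $\eta>0$ we still
have $H_t-H_{t'}<\epsilon$, and we claim that
\begin{equation}\label{eq:sign}
t\notin[0,1]~,~~dH_t(x)=0\quad\Longrightarrow\quad\partial_tH(x,t)<0~.
\end{equation}
For (\ref{eq:cubic}) this is evident. In general, for $t$ near $k\in\{0,1\}$
the critical points of $H_t$ lie on finitely many smooth curves $x(t)$. Put
$c(t)=H(x(t),t)$, so that $c'=\partial_tH$ and $c'(k)=0$. The vector
$w=(x'(k),1)$ is orthogonal to $TN$ for the Hessian of $H$, and
$c''(k)={\rm Hess}\,H(w,w)$. The index condition thus gives
$c''(0)>0>c''(1)$, whence (\ref{eq:sign}).

Choose a smooth nondecreasing $\sigma:\RR\to[-\eta,1+\eta]$ which is the
identity on $[0,1]$ and has $\sigma'=0$ for $|t|$ large. Choose a smooth
$\kappa:\RR\to\RR$ with $\kappa=0$ on $[0,1]$, $\kappa'<0$ elsewhere, and
$\kappa'=-1$ for $|t|$ large. Set
$$F(x,t)~=~H(x,\sigma(t))+\kappa(t)~,$$
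and extend $\Gamma$ to any metric which is a product for $|t|$ large.
Then (ii) and (iii) hold, and by (\ref{eq:sign}) there are no new critical
points. The hypersurfaces $t=0$ and $t=1$ are invariant under the flow. By
the index condition no flow line in $\{t>1\}$ ends at a critical point, and
none in $\{t<0\}$ starts at one. This gives (i), and hence the Morse-Smale
condition.
\end{proof}

\subsubsection{Windows.}
A {\it window} is a bounded interval $I=(b,a]$. Let $E^{\leq a}$ be the
subcomplex spanned by the generators of level at most $a$, and put
$E^I=E^{\leq a}/E^{\leq b}$. The inclusions induce the {\it shift map}
$E^I\to E^{I+\epsilon}$. It sends a generator to itself if its level lies in
$I+\epsilon$, and to $0$ otherwise. The same notation is used for $C$ and
$D$. By the cohomology of $E^I$ we mean that of ${\rm Hom}_A(E^I,A)$.

We need the Morse homology theorem in the following form. Here
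$X^a=\{F<a\}$, and $A$ also denotes the local coefficient system of the cover.

\begin{prop}\label{prop:morse}
Let $F$ be a Morse-Smale function with bounded gradient on a complete
Riemannian manifold $X$. Suppose that in each $F^{-1}[b,a]$ we have
$|\nabla F|\geq1$ outside a compact set. For regular values $b<a$, the
homology and cohomology of $E^{(b,a]}$ are $H_*(X^a,X^b;A)$ and
$H^*(X^a,X^b;A)$, and the shift maps correspond to the inclusions of pairs.
\end{prop}

\begin{proof}
We recall the classical argument (see \cite[\S7]{M1}, \cite{AM}). A forward
flow line in $X^a$ either enters $X^b$ or converges to one of the finitely
many critical points with level in $(b,a]$. Let $U_k\subset X^a$ consist of
the points whose flow line enters $X^b$ or converges to a point of index at
most $k$. Limits of flow lines are broken flow lines, along which the index
drops, so $U_k$ is open. The flow carries every compact subset of $U_{-1}$
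into $X^b$, so $X^b\subset U_{-1}$ is a weak equivalence.

The set $U_k\setminus U_{k-1}$ is a closed submanifold of $U_k$ of
codimension $k$. Its components are the contractible sets $W^s(p)\cap X^a$,
for $p$ of index $k$ in the window. By the Thom isomorphism the homology and
cohomology of $(U_k,U_{k-1})$ are concentrated in degree $k$, where they are
$E_k^{(b,a]}$ and its dual, with the unstable discs as basis. The boundary
map of the triple counts the intersections of unstable spheres with stable
manifolds, so it is the Morse differential. The assertion is now the
comparison of cellular with singular (co)homology \cite[V.1]{Do}. That
comparison is natural, and raising $a$ and $b$ enlarges each $U_k$.
\end{proof}

\subsection{Rigidity of the Morse complex}\label{rigid}

Fix a Morse-Smale function $(h,\gamma)$ on $N$, and a number $\delta>0$ such
that the differential of $C(N,h,\gamma)$ lowers levels by at least $\delta$.
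Let $(h',\gamma')$ be another Morse-Smale function and let $S>\|h-h'\|_0$.
Let $(H,\Gamma)$ be any simple cobordism from $(h+S,\gamma)$ to
$(h',\gamma')$ with $h'\leq H_t\leq h+S$.

\begin{rigtheo}\label{theo:rig}
Suppose that $S\leq\delta/2$.
\begin{itemize}
\item[(i)] There is a chain map $j:C(N,h',\gamma')\to C(N,h,\gamma)$ with
$j\circ i(H)=1$.
\item[(ii)] If $h'$ has as many critical points as $h$, as it does
throughout a $C^2$-neighbourhood of $h$, then $i(H)$ is a simple
isomorphism, that is, an isomorphism of complexes with zero torsion in
${\rm Wh}(\pi)$.
\end{itemize}
\end{rigtheo}

\begin{rem}
(a) In \cite[\S1.2]{CR}, $\delta$ is the least difference between distinct
critical values of $h$. This is always an admissible choice.

(b) The constant is sharp. Take $h:S^1\to\RR$ with critical values
$0,2,1,3$ in cyclic order, and $\delta=1$. For every $S>1/2$ there is an $h'$
with $\|h-h'\|_0<S$ which has only two critical points.
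\end{rem}

The proof has three steps. A translation shows that the shift maps of the
cone vanish in (co)homology. This yields a left inverse of $i(H)$ as a map of
graded modules. The acyclicity of the cone then yields a left inverse which
is a chain map.

\begin{proof}[Proof of Theorem \ref{theo:rig}]
We use the notation (\ref{eq:cone}), so that levels in $C$ are values of
$h+S$. Choose $\epsilon$ with $S+\|h-h'\|_0<\epsilon<\delta$. Then
$H_t-H_{t'}<\epsilon$, so Lemma \ref{lem:ext} provides $F:X\to\RR$ with Morse
complex $E$. By \ref{lem:ext} (iii), Proposition \ref{prop:morse} applies
to $F$.

\begin{lem}\label{lem:trans}
For every window $I$, the shift map $E^I\to E^{I+\epsilon}$ is zero in
homology and in cohomology.
\end{lem}

\begin{proof}
Let $I=(b,a]$. Raising $a$ and $b$ slightly does not change the complexes, so
we may assume that $a,b,a+\epsilon,b+\epsilon$ are regular values. By
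\ref{lem:ext} (ii), the translations $(x,t)\mapsto(x,t+s)$, $s\geq0$, form a
homotopy of maps of pairs
$$(X^a,X^b)\to(X^{a+\epsilon},X^{b+\epsilon})$$
which starts at the inclusion. By \ref{lem:ext} (iii) we have
$F(x,t+s)\leq F(x,t)-s+{\rm const}$, so for large $s$ all of $X^a$ is sent
into $X^b$. Now apply Proposition \ref{prop:morse}.
\end{proof}

For a generator $p$ of $C$, let $p^*$ denote the coefficient of $p$.

\begin{lem}\label{lem:coeff}
For each generator $p$ of $C$ there is an $A$-linear map $\lambda_p:D\to A$,
supported on the generators of the same degree as $p$ with level in
$I=(\ell(p)-\delta,\ell(p)]$, such that
\begin{equation}\label{eq:tri}
\lambda_p(iq)~=~p^*(q)\quad\hbox{for all generators $q$ of $C$ with }
\ell(q)\leq\ell(p)~.
\end{equation}
\end{lem}

\begin{proof}
The windows $I$ and $I+\epsilon$ both contain $\ell(p)$. They have length
$\delta$, so $d_C$ vanishes in both. Thus $(y,x)\mapsto p^*(x)$ is a cocycle
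on $E^{I+\epsilon}$. By Lemma \ref{lem:trans} its pullback to $E^I$ is the
coboundary of a cochain $\mu$. For $x\in C^I$ this reads
$$p^*(x)~=~\mu(d_E(0,x))~=~\mu(ix,0)~.$$
Put $\lambda_p(y)=\mu(y,0)$ for the generators $y$ with level in $I$, and
$\lambda_p(y)=0$ for the others. Then (\ref{eq:tri}) holds if
$\ell(q)\in I$. If $\ell(q)$ is below $I$, both sides are zero.
\end{proof}

\begin{lem}\label{lem:split}
Let $i:C\to D$ be a chain map of bounded free complexes over any ring, with
acyclic mapping cone. If $i$ has a left inverse as a map of graded modules,
then it has a left inverse which is a chain map.
\end{lem}

\begin{proof}
This is standard. The complex $Q=D/iC$ is bounded, projective and acyclic,
so it has a contraction $G$. If $s:Q\to D$ is a graded section of the
projection, then $dsG+sGd$ is both a section and a chain map. Hence
$D\cong C\oplus Q$ as complexes, with $i$ the inclusion of the first summand.
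\end{proof}

(i) Define $r:D\to C$ by $r(y)=\sum_p\lambda_p(y)\,p$. By (\ref{eq:tri}),
\begin{equation}\label{eq:unip}
r(iq)~=~q+(\hbox{terms of level}<\ell(q))~.
\end{equation}
So $ri-1$ is nilpotent, and $(ri)^{-1}r$ is a graded left inverse of $i$.
Take a window $I$ so large that $E^I=E=E^{I+\epsilon}$. Lemma
\ref{lem:trans} shows that $E$ is acyclic, and Lemma \ref{lem:split} gives
$j$.

(ii) We quote two classical results. By a theorem of Kaplansky (see
\cite{Mo}), a square matrix over $\ZZ[\pi]\subset{\mathbb C}[\pi]$ with a
left inverse is invertible. So $i$ is an isomorphism. Its torsion is by
definition that of $E$. The Morse complex of a compact cobordism
$(W;W_0,W_1)$ has the simple chain homotopy type of a smooth triangulation of
$(W,W_0)$ \cite[\S9]{M2}. For large $L$, $E$ is the Morse complex of
$W=F^{-1}[-L,L]$. By \ref{lem:ext} (iii) this is the region between two
graphs over $N$. It is therefore a product, and the torsion is zero.
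\end{proof}

\section{Applications}

\subsection{Rigidity of the Floer complex}\label{floer}

\subsubsection{Filtered Floer homology.}
Let $(M,\omega)$ be a closed symplectic manifold on whose $\pi_2$ both
$[\omega]$ and $c_1$ vanish. Let $(H,J)$ be a regular pair, formed by a
hamiltonian $H:S^1\times M\to\RR$ and a compatible almost complex structure.
The Floer complex $CF(H,J)$ is free over $\ZZ$ on the finitely many
contractible $1$-periodic orbits. The level of an orbit $x$ with spanning
disc $\overline{x}$ is its action
$-\int\overline{x}^*\omega+\int_0^1H(t,x(t))\,dt$.

For regular pairs with $H^1>H^0$, a regular monotone homotopy defines a chain
map $CF(H^1,J^1)\to CF(H^0,J^0)$ which does not raise levels. We use the two
basic properties of these maps (\cite{FH}; see also \cite[\S4]{BPS},
\cite{SZ}).
\begin{itemize}
\item[(F1)] The maps induced on the homology of a window do not depend on the
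homotopy, and are compatible with composition.
\item[(F2)] If $(H^1,J^1)=(H^0+c,J^0)$ for a constant $c>0$, they are induced
by the identity on generators.
\end{itemize}

\subsubsection{Rigidity.}
Suppose that the differential of $CF(H,J)$ lowers levels by at least
$\delta>0$. For example, $\delta$ may be the least energy $\delta_H$ of a
nonconstant Floer trajectory. The hypothesis in \cite[\S2.1]{CR} is
$\|H-H'\|_0\leq\delta_H/4$.

\begin{theo}
If $(H',J')$ is a regular pair with $\|H-H'\|_0<\delta/2$, then $CF(H,J)$ is
a retract of $CF(H',J')$. If $H'=H$, the two complexes are isomorphic.
\end{theo}

\begin{proof}
Choose $S$ with $\|H-H'\|_0<S<\delta/2$. Monotone homotopies give
$$C~=~CF(H+S,J)\xrightarrow{~i~}CF(H',J')\xrightarrow{~r~}CF(H-S,J)~.$$
The last complex is $C$ with its levels lowered by $2S$. By (F1) and (F2),
$ri:C^I\to C^{I+2S}$ agrees in homology with the shift map. For
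$I=(\ell(p)-\delta,\ell(p)]$ both differentials vanish, so the two maps are
equal. Hence $p^*(riq)=p^*(q)$ if $\ell(q)\in I$. If $\ell(q)$ is below $I$,
both sides are zero because $2S<\delta$. Thus (\ref{eq:unip}) holds, and
$(ri)^{-1}r$ is a chain map which is left inverse to $i$. If $H'=H$, then $i$
is a square integer matrix with a left inverse, so it is invertible.
\end{proof}

\begin{rem}\label{rem:floer}
No chain homotopy appears in this deduction, but the standard proof of (F1)
uses a homotopy of homotopies. Two-parameter families disappear altogether
only in the Morse and Novikov cases.
\end{rem}

\subsection{Circle-valued functions}\label{novikov}

\subsubsection{The Novikov complex.}
Let $(f,\alpha):M\to S^1=\RR/\ZZ$ be a Morse-Smale function on a closed
manifold, and let $\overline{f}:\overline{M}\to\RR$ be its lift to the
infinite cyclic cover. Fix a regular cover of $M$ which lies over
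$\overline{M}$, with group $\pi\times_\zeta\ZZ$. Let $z$ be the generator of
$\ZZ$ which lowers $\overline{f}$ by $1$, and put
$$A~=~\ZZ[\pi]~,\qquad\mathcal{R}'~=~A_\zeta[[z]]~,\qquad
\mathcal{R}~=~A_\zeta((z))~.$$
The Novikov complex $C^{Nov}(M,f,\alpha)$ consists of the formal $A$-linear
combinations of critical points of $\overline{f}$ whose levels are bounded
above, with the differential which counts flow lines. It is finitely
generated and free over $\mathcal{R}$. The chains of level at most $c$ form a
free $\mathcal{R}'$-module on the generators in the window $(c-1,c]$, and its
reduction modulo $z$ is the complex of that window. By the geometric series,
a square matrix over $\mathcal{R}'$ is invertible as soon as it is invertible
modulo $z$.

\subsubsection{Rigidity.}
Choose $\delta\in(0,1]$ such that distinct critical values of $\overline{f}$
differ by at least $\delta$.

\begin{theo}
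If $(f',\alpha'):M\to S^1$ is a Morse-Smale function with
$\|f-f'\|_0<\delta/2$, then $C^{Nov}(M,f,\alpha)$ is a retract of
$C^{Nov}(M,f',\alpha')$. If $f'=f$, the two complexes are related by an
isomorphism whose torsion lies in the image of
$K_1(\mathcal{R}')\to K_1(\mathcal{R})$.
\end{theo}

\begin{proof}
We may assume that $f$ has a critical point. Write $f'=f+u$ with
$u:M\to\RR$, and choose $S,\epsilon$ with $2\|u\|_0<2S<\epsilon<\delta$. Use
(\ref{eq:cubic}) with $h_1=\overline{f}+S$ and $h_0=\overline{f}+u$, and with
a generic metric pulled back from $M\times[0,1]$. This defines an
$\mathcal{R}$-linear comparison map $i:C\to D$ between the two Novikov
complexes, with mapping cone $E$.

Since $H-\overline{f}$ descends to the compact manifold $M\times[0,1]$, the
construction of Lemma \ref{lem:ext} can be made there. It gives $F$ on
$\overline{M}\times\RR$ satisfying (i)--(iii), with $dF$ and $\Gamma$
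invariant under $z$. As $\overline{f}$ is proper, Proposition
\ref{prop:morse} applies. Lemmas \ref{lem:trans} and \ref{lem:coeff} concern
only windows, so they hold with the same proofs.

Let $c$ be the level of a generator of $C$, and put $K=(c-1,c]$. If $p$ is a
generator of $C$ with $\ell(p)\in K$, then $(\ell(p)-\delta,\ell(p)]\subset K$
by the choice of $\delta$. Define an $\mathcal{R}'$-linear map
$r:D^{\leq c}\to C^{\leq c}$ on the generators $y$ with level in $K$ by
$$r(y)~=~\sum_{\ell(p)\in K}\lambda_p(y)\,p~.$$
Then (\ref{eq:unip}) holds modulo $z$, so $ri$ is invertible over
$\mathcal{R}'$. Thus $i$ has a graded left inverse over $\mathcal{R}'$, and
hence over $\mathcal{R}$.

To apply Lemma \ref{lem:split} it remains to see that $E$ is acyclic. Let
$e_0\in E^{\leq a}$ be a cycle. Lemma \ref{lem:trans}, for the window
$(a-1-\epsilon,a]$, gives $e_0=dg_0+e_1$ with $g_0\in E^{\leq a+\epsilon}$
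and with $e_1\in E^{\leq a-1}$ again a cycle. Repeating this, we get
$e_n=dg_n+e_{n+1}$ with $g_n\in E^{\leq a-n+\epsilon}$ and
$e_{n+1}\in E^{\leq a-n-1}$. The sum $\sum_ng_n$ is a Novikov chain with
boundary $e_0$. This proves the first assertion.

If $f'=f$, then $C^{\leq c}$ and $D^{\leq c}$ have the same basis, because
$0<S<\delta$. The matrix of $i$ is then a square matrix over $\mathcal{R}'$
with a left inverse. It is invertible modulo $z$ by Kaplansky's theorem, and
so it is invertible over $\mathcal{R}'$. Changing the lifts of the critical
points in both complexes conjugates this matrix, and leaves its class in
$K_1(\mathcal{R})$ unchanged.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} A. Abbondandolo and P. Majer, {\it Lectures on the Morse complex
for infinite-dimensional manifolds}, in: Morse theoretic methods in nonlinear
analysis and in symplectic topology, Springer (2006), 1--74.

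\bibitem{BCS} P. Biran, O. Cornea and E. Shelukhin, {\it Lagrangian shadows
and triangulated categories}, Ast\'erisque 426 (2021). Section numbers refer
to arXiv:1806.06630.

\bibitem{BPS} P. Biran, L. Polterovich and D. Salamon, {\it Propagation in
Hamiltonian dynamics and relative symplectic homology}, Duke Math. J. 119
(2003), 65--118.

\bibitem{Ch} Yu. Chekanov, {\it Lagrangian intersections, symplectic energy,
and areas of holomorphic curves}, Duke Math. J. 95 (1998), 213--226.

\bibitem{CEH} D. Cohen-Steiner, H. Edelsbrunner and J. Harer, {\it Stability
of persistence diagrams}, Discrete Comput. Geom. 37 (2007), 103--120.

\bibitem{CR} O. Cornea and A. Ranicki, {\it Rigidity and gluing for Morse and
Novikov complexes}, J. Eur. Math. Soc. 5 (2003), 343--394.
arXiv:math/0107221.

\bibitem{Do} A. Dold, {\it Lectures on algebraic topology}, Springer (1972).

\bibitem{FH} A. Floer and H. Hofer, {\it Symplectic homology I. Open sets in
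${\mathbb C}^n$}, Math. Z. 215 (1994), 37--88.

\bibitem{Lat} F. Latour, {\it Existence de 1-formes ferm\'ees non
singuli\`eres dans une classe de cohomologie de de Rham}, Publ. Math. IH\'ES
80 (1994), 135--194.

\bibitem{M1} J. Milnor, {\it Lectures on the $h$-cobordism theorem},
Princeton University Press (1965).

\bibitem{M2} J. Milnor, {\it Whitehead torsion}, Bull. Amer. Math. Soc. 72
(1966), 358--426.

\bibitem{Mo} M. S. Montgomery, {\it Left and right inverses in group
algebras}, Bull. Amer. Math. Soc. 75 (1969), 539--540.

\bibitem{Po} M. Po\'zniak, {\it Floer homology, Novikov rings and clean
intersections}, in: Northern California Symplectic Geometry Seminar, Amer.
Math. Soc. Transl. Ser. 2, 196 (1999), 119--181.

\bibitem{SZ} D. Salamon and E. Zehnder, {\it Morse theory for periodic
solutions of Hamiltonian systems and the Maslov index}, Comm. Pure Appl.
Math. 45 (1992), 1303--1360.

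\bibitem{Sch} D. Sch\"utz, {\it Controlled connectivity of closed 1-forms},
Algebr. Geom. Topol. 2 (2002), 171--217.

\bibitem{U} M. Usher, {\it Boundary depth in Floer theory and its
applications to Hamiltonian dynamics and coisotropic submanifolds}, Israel J.
Math. 184 (2011), 1--57.

\bibitem{UZ} M. Usher and J. Zhang, {\it Persistent homology and
Floer--Novikov theory}, Geom. Topol. 20 (2016), 3333--3430.

\end{thebibliography}

\end{document}
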